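# Adequate subgroups without a bound on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Herzig, Taylor and Thorne proved that a finite irreducible linear group in characteristic $p$ is adequate if $p\ge 2(d+1)$, where $d$ is the dimension of a simple constituent for the subgroup generated by the $p$-elements. For $p\ge 11$ we replace $d$ by the size $m$ of the largest Jordan block in a set of unipotent generators of that subgroup. We prove the spanning condition for $m\le p-2$, and in the optimal range $m\le p-1$ when $p>29$ is not a Fermat prime. We also prove the spanning condition for groups of Lie type over $\mathbb F_q$ and all highest weights with coordinates at most $q-3$. Finally, for $p>29$ we determine exactly when it holds in dimension less than $2p$.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$ and let $\Gamma\subset \mathrm{GL}(V)$ be a finite irreducible group. Let $\Gamma^+$ be the subgroup generated by the $p$-elements, and let $d$ be the dimension of a simple $\Gamma^+$-submodule of $V$.

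The group $\Gamma$ is *weakly adequate* if its semisimple elements span $\operatorname{End}V$. As in [GHT2], it is *adequate* if in addition
$$H^1(\Gamma,k)=H^1(\Gamma,\operatorname{End}(V)/k)=0 .$$
When $p\nmid\dim V$, this is exactly the conclusion of [GHTT, Theorem 9].

### Previous results

- Guralnick, Herzig, Taylor and Thorne [GHTT, Theorem 9] proved that $\Gamma$ is adequate if $p\ge 2(d+1)$.
- Guralnick, Herzig and Tiep [GHT1, Theorems 1.2 and 1.3] proved that if $d<p$, then $\Gamma$ is weakly adequate, and is adequate apart from listed exceptions.
- They also proved that if $\dim V=p>3$, then $\Gamma$ is adequate unless it has an abelian normal subgroup of index $p$ [GHT2, Theorem 1.7].

The results I know outside these ranges concern special families. They cover $p$-solvable groups with $p\nmid\dim V$ [Gu1], the simple modules of $\mathrm{SL}_2(q)$ and the natural module of $\mathrm{SL}_n(q)$ [GHT2, §§9–10], and groups of Lie type whose field is large relative to the module ([Gu2], [GHT2, §11]).

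### New results

Define
$$m(\Gamma)=\min\{m\ge1:\ \Gamma^+\text{ is generated by elements } g \text{ with }(g-1)^m=0\}.$$
Since $V$ is a semisimple $\Gamma^+$-module, $m(\Gamma)\le d$. There is no bound in the other direction. For example, $m=2$ for all nontrivial exterior powers of the natural module of $\mathrm{SL}_n(q)$, and for spin modules. Put
$$m_p=\begin{cases}p-1&\text{if $p>29$ and $p$ is not a Fermat prime,}\\ p-2&\text{otherwise.}\end{cases}$$

**Theorem A.** *Let $p\ge 11$, let $\Gamma\subset\mathrm{GL}(V)$ be finite and irreducible, and let $m=m(\Gamma)$.*

1. *If $m\le m_p$, then $\Gamma$ is weakly adequate and $H^1(\Gamma,k)=0$.*
2. *If $p\ge 2(m+1)$, then $\Gamma$ is adequate and $H^1(\Gamma,\operatorname{End}V)=0$.*

Part 2 is the theorem of [GHTT] with $m$ in place of $d$. For non-Fermat $p>29$, part 1 is [GHT1, Theorem 1.2] with $m$ in place of $d$. Both parts allow $d$ to be arbitrarily large for fixed $p$.

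The bound in part 2 is sharp, because $\mathrm{SL}_2(p)$ is not adequate in dimension $(p-1)/2$ [GHT1]. Part 1 fails for $m=p$. In §8 we show that it fails there even when $\Gamma^+$ is a product of copies of $\mathrm{PSL}_2(p)$.

**Theorem B.** *Let $\mathbf G$ be a simply connected semisimple group over $\mathbb F_q$, where $q$ is a power of any prime $p$. Let $\Lambda$ be the set of dominant weights $\lambda$ with $\langle\lambda,\alpha^\vee\rangle\le q-3$ for every simple root $\alpha$. Then the regular semisimple elements of $\mathbf G(\mathbb F_q)$ span $\prod_{\lambda\in\Lambda}\operatorname{End}L(\lambda)$.*

Thus, in rank $r$, at least $(q-2)^r$ of the $q^r$ simple modules are weakly adequate. No relation between $q$ and $r$ is required.

**Theorem C.** *Let $p>29$ and $\dim V<2p$. A finite irreducible group $\Gamma\subset \mathrm{GL}(V)$ fails to be weakly adequate if and only if $\dim V=p$ and $\Gamma$ has an abelian normal subgroup of index $p$.*

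Theorems A and C use the classification of finite simple groups through results quoted below. Theorem B does not. The cohomological conditions are established in full only in the range of Theorem A(2).

## 2. Reduction to the components

For a finite group $G$ and $\sigma\in\operatorname{Aut}G$, put
$$\Sigma(\sigma)=\{x\in G:\ \operatorname{ad}(x)\sigma\text{ has order prime to }p\},$$
where $\operatorname{ad}(x)$ is conjugation by $x$. This set is stable under *twisted conjugation* $x\mapsto yx\sigma(y)^{-1}$. Changing $\sigma$ by an inner automorphism translates it.

Call a set $\mathcal S$ of pairwise non-isomorphic simple $kG$-modules *good* if $\Sigma(\sigma)$ spans $A_{\mathcal S}=\prod_{W\in\mathcal S}\operatorname{End}W$ whenever the image of $\sigma$ in $\operatorname{Out}G$ has order prime to $p$. Subsets of good sets are good.

**Lemma 2.1.** *Suppose that $\Gamma^+$ is a central product of quasisimple groups, with universal covers $G_1,\dots,G_t$. If the set $\mathcal S_i$ of simple constituents of $V|_{G_i}$ is good for each $i$, then $\Gamma$ is weakly adequate.*

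*Proof.* The group $\Gamma$ acts on $\prod G_i$. By Clifford's theorem, the map $k[\prod G_i]\to\operatorname{End}V$ factors through $\bigotimes A_{\mathcal S_i}$.

Fix $\gamma\in\Gamma$, and let $G_1,\dots,G_c$ be one of its cycles on the factors. Since $\Gamma/\Gamma^+$ is a $p'$-group, $p\nmid c$. Fix arbitrary $x_i\in G_i$ for $2\le i\le c$, and put $\gamma'=x_2\cdots x_c\gamma$. Let $\sigma$ be the automorphism of $G_1$ induced by $\gamma'^c$. Its image in $\operatorname{Out}G_1$ has order prime to $p$.

For $x_1\in G_1$, the element $(x_1\gamma')^c$ acts on $G_1$ as $\operatorname{ad}(x_1)\sigma$. Its actions on $G_2,\dots,G_c$ are conjugate to this one. So if $x_1\in\Sigma(\sigma)$, then $x_1\gamma'$ acts on $G_1\times\dots\times G_c$ with order prime to $p$. These $x_1$ span $A_{\mathcal S_1}$. As $x_2,\dots,x_c$ vary, the resulting tuples span $A_{\mathcal S_1}\otimes\dots\otimes A_{\mathcal S_c}$.

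Take the product over all cycles. We find that the elements $x\in\Gamma^+$ for which $x\gamma$ acts on $\Gamma^+$ with order prime to $p$ have the same span as $\Gamma^+$. The $p$-part of such an $x\gamma$ lies in $O_p(Z(\Gamma^+))=1$. Hence the semisimple elements of each coset $\Gamma^+\gamma$ have the same span as the whole coset. Burnside's theorem finishes the proof. ∎

## 3. Proof of Theorem B

Let $\mathbf G$ be as in Theorem B, with Frobenius $F$ and Lie algebra $\mathfrak g$, and put $G=\mathbf G^F$. Fix an $F$-stable Borel subgroup $B=TU$ with $T$ an $F$-stable maximal torus. Let $X$ be the character group of $T$, let $\mathcal W$ be the Weyl group, and let $\rho$ be the sum of the fundamental weights.

The *height* of $\nu\in X$ is $h(\nu)=\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle$. We write $F\nu=\nu\circ F$, so $F$ acts on $X$ as $q$ times a diagram symmetry.

Let $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$ be the simple, Weyl and dual Weyl modules. Let $C_\lambda\subset k[\mathbf G]$ be the space of matrix coefficients of $L(\lambda)$. We use standard facts from [Ja1]. We also use Steinberg's theorem that the $L(\lambda)$ with $\lambda$ $q$-restricted are exactly the simple $kG$-modules.

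Call an automorphism $\sigma$ of $\mathbf G$ *admissible* if it commutes with $F$, stabilises $B$ and $T$, and induces a diagram symmetry of order prime to $p$. Then $\operatorname{ad}(t)\sigma$ has finite order prime to $p$ for every $t\in T$.

**Lemma 3.1.** *Let $\sigma$ be admissible and $0\ne f\in C_\lambda$. For some $x\in\mathbf G$, the character $\lambda$ occurs in the function $t\mapsto f(xt\sigma(x)^{-1})$ on $T$.*

*Proof.* Write $f(g)=\operatorname{tr}(Ag)$. Let $v$ be a highest weight vector and $v^*$ the dual weight vector. The coefficient of $\lambda$ is $v^*(\sigma(x)^{-1}Axv)$.

Choose $y$ with $v'=\sigma(y)^{-1}Ayv\neq0$. For $x=yu$ with $u\in U$, the coefficient is $v^*(\sigma(u)^{-1}v')$. This is nonzero for some $u$, because the $U$-module generated by $v'$ contains $L(\lambda)^U=kv$. ∎

The next lemma is an analogue of the Combinatorial Nullstellensatz [Al].

**Lemma 3.2.** *Let $\psi$ be a matrix coefficient of a finite-dimensional $\mathbf G$-module $M$ whose weights have height at most $h((q-1)\rho)$. If $\psi$ vanishes on $G$, then for all $x,y\in\mathbf G$ the character $(q-1)\rho$ does not occur in $t\mapsto\psi(xty)$.*

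*Proof.* The Steinberg module $\mathrm{St}=L((q-1)\rho)$ is both a Weyl module and a dual Weyl module. So it has no extension with $L(\mu)$ unless $\mu>(q-1)\rho$. Hence $M=\mathrm{St}^{\oplus a}\oplus M'$, where $(q-1)\rho$ is not a weight of $M'$.

We claim that $L(\mu)|_G$ has no composition factor $\mathrm{St}$ if $h(\mu)\le h((q-1)\rho)$ and $\mu\ne(q-1)\rho$. This is clear if $\mu$ is $q$-restricted. Otherwise write $\mu=\mu_0+F\mu_1$, with $\mu_0$ $q$-restricted and $\mu_1\neq0$ dominant. Then $L(\mu)|_G\cong (L(\mu_0)\otimes L(\mu_1))|_G$. All weights of this tensor product have height less than $h(\mu)$, so the claim follows by induction.

Write $\psi=\psi_0+\psi'$ according to the decomposition of $M$. The function $\psi_0|_G=-\psi'|_G$ generates under translation a $G$-module that is a sum of copies of $\mathrm{St}$ and has no composition factor $\mathrm{St}$. So $\psi_0|_G=0$, and $\psi_0=0$ by Burnside's theorem. Thus $\psi$ and all its translates are coefficients of $M'$. ∎

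For admissible $\sigma$, put $r=\dim T^\sigma=\dim(\operatorname{Lie}T)^\sigma$. Let $D_\sigma(g)$ be the coefficient of $z^r$ in
$$\det\bigl(z+1-\operatorname{Ad}(g)\,d\sigma\mid\mathfrak g\bigr).$$
This is a matrix coefficient of the exterior algebra $\bigwedge\mathfrak g$, and it is invariant under twisted conjugation.

**Lemma 3.3.** *The restriction $D_\sigma|_T$ is a nonzero multiple of the character $2\rho$ plus characters of smaller height. If $D_\sigma(g)\ne0$, then $\operatorname{ad}(g)\sigma$ has order prime to $p$ and its fixed group is a torus.*

*Proof.* The automorphism $d\sigma$ is semisimple. So $D_\sigma(t)$ is a nonzero constant times the determinant of $1-\operatorname{Ad}(t)d\sigma$ on the sum of the root spaces. Expand this determinant by exterior powers. The unique term of greatest height comes from the product of all positive root spaces, and it is nonzero.

Let $g\sigma=su$ be the Jordan decomposition in $\mathbf G\rtimes\langle\sigma\rangle$. Then $u\in\mathbf G$. By [St, 7.5], $s$ is $\mathbf G$-conjugate into $T\sigma$, so $C_{\mathbf G}(s)$ contains a torus of dimension $r$. By [St, 8.2], $C_{\mathbf G}(s)$ is connected. If $D_\sigma(g)\neq0$, then $\dim\mathfrak g^s\le r$. Hence $C_{\mathbf G}(s)$ is a torus and $u=1$. ∎

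**Proposition 3.4.** *If $\sigma$ is admissible and $0\ne f\in\bigoplus_{\lambda\in\Lambda}C_\lambda$, then $fD_\sigma$ is not identically zero on $G$.*

*Proof.* Choose $\lambda$ of greatest height such that $f$ has a nonzero component in $C_\lambda$. Choose $x$ for this component by Lemma 3.1. The other components do not involve the weight $\lambda$, so $\lambda$ occurs in $f(xt\sigma(x)^{-1})$.

The weight $\kappa=(q-3)\rho-\lambda$ is dominant. Choose $\phi\in C_\kappa$ with $\phi|_T=\kappa$, and put
$$\psi(g)=f(g)\,D_\sigma(g)\,\phi(x^{-1}g\sigma(x)).$$
This is a coefficient of a module whose weights have height at most $h(\lambda+2\rho+\kappa)=h((q-1)\rho)$. By Lemma 3.3, the character $(q-1)\rho$ occurs in
$$\psi(xt\sigma(x)^{-1})=f(xt\sigma(x)^{-1})\,D_\sigma(t)\,\kappa(t).$$
Lemma 3.2 shows that $\psi|_G\neq0$. ∎

Taking $\sigma=1$, we see that no nonzero linear form on $\prod_{\lambda\in\Lambda}\operatorname{End}L(\lambda)$ vanishes on all regular semisimple elements of $G$. This proves Theorem B. ∎

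## 4. Modules of small level

In this section $p\ge5$, and $G$ is the universal cover of a simple group of Lie type in characteristic $p$. By restriction of scalars, $G=\mathbf G(\mathbb F_p)$, where $\mathbf G$ is simply connected and $F$ permutes its simple factors transitively. We use the notation of §3 with $q=p$.

The automorphisms of $G$ are exactly those of $\mathbf G$ over $\mathbb F_p$; field automorphisms become diagram symmetries (see [GLS, §§2.5 and 6.1]). So in testing whether a set is good we may assume that $\sigma$ is admissible.

In particular, Lemma 3.3 and Proposition 3.4 show that the simple modules whose highest weights have all coordinates at most $p-3$ form a good set. Theorem A also requires some weights with a coordinate $p-2$, and for these we need a second argument.

Define the *level* of a weight by
$$\ell(\nu)=\sum_j\langle\nu,\tilde\alpha_j^\vee\rangle,$$
where $\tilde\alpha_j$ runs over the highest roots of the simple factors. The level is invariant under diagram symmetries. It lies between $0$ and $2$ on positive roots, and is at least $1$ on nonzero dominant weights. For a finite-dimensional $\mathbf G$-module $E$, let $\ell(E)$ be the greatest level of a weight of $E$.

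**Lemma 4.1.**

1. *If $\lambda,\mu$ are $p$-restricted and $\ell(E)\le p-2$, then $G$ and $\mathbf G$ have the same fixed vectors in $L(\lambda)\otimes L(\mu)\otimes E$.*
2. *If $\ell(E)\le p-4$, then restriction $H^1(\mathbf G,E)\to H^1(G,E)$ is surjective.*

*Proof.* We use the method of Bendel, Nakano and Pillen [BNP]. For a $\mathbf G$-module $M$ we have $H^i(G,M)=H^i(\mathbf G,M\otimes\operatorname{ind}_G^{\mathbf G}k)$. Lang's theorem identifies $\operatorname{ind}_G^{\mathbf G}k$ with $k[\mathbf G]$ under $F$-twisted conjugation. By [Ja1, II.4.20], this module has an ascending filtration that starts with $k$ and has one factor $\nabla(\gamma)\otimes(\Delta(\gamma)^F)^*$ for each dominant $\gamma$. So restriction is surjective on $H^i$ provided that
$$\operatorname{Ext}^i_{\mathbf G}(\Delta(\gamma)^F,M\otimes\nabla(\gamma))=0\quad\text{for all }\gamma\ne0. \tag{4.1}$$

(1) We may assume $\ell(\lambda)\ge\ell(\mu)$. A failure of (4.1) for $i=0$ gives a nonzero map
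$$L(\lambda)^*\otimes\Delta(\gamma)^F\to L(\mu)\otimes E\otimes\nabla(\gamma).$$
The module $L(\lambda)^*$ is simple for the Frobenius kernel $\mathbf G_1$. So every submodule of the source has the form $L(\lambda)^*\otimes Z$, and the source is generated by its highest weight vector. Therefore
$$\ell(\lambda)+p\,\ell(\gamma)\le\ell(\mu)+(p-2)+\ell(\gamma),$$
which forces $\gamma=0$.

(2) Put $Y=E\otimes\nabla(\gamma)$, and suppose that (4.1) fails for $i=1$. By the inflation–restriction sequence, one of
$$\operatorname{Ext}^1_{\mathbf G/\mathbf G_1}(\Delta(\gamma)^F,Y^{\mathbf G_1}),\qquad \operatorname{Hom}_{\mathbf G/\mathbf G_1}(\Delta(\gamma)^F,H^1(\mathbf G_1,Y))$$
is nonzero. So $Y^{\mathbf G_1}$ or $H^1(\mathbf G_1,Y)$ has a weight $\ge F\gamma$. Now $H^1(\mathbf G_1,Y)$ embeds in $H^1(\mathfrak g,Y)$, which is a subquotient of $\mathfrak g^*\otimes Y$. Hence
$$p\,\ell(\gamma)\le2+(p-4)+\ell(\gamma),$$
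which again forces $\gamma=0$. ∎

**Proposition 4.2.** *The set $\{L(\lambda):\ell(\lambda)\le p-2\}$ is good.*

The proof uses an alternating sum over maximal tori, in the spirit of [Ja2]. For $\mathrm{SL}_2(p)$, the two tori are compared in [GHT1, §3].

*Proof.* Let $\sigma$ be admissible. Write $\sigma=\operatorname{ad}(t_0)\tau$, where $t_0\in T$, and $\tau$ preserves an $F$-stable pinning and commutes with $F$. Then $z=F(t_0)t_0^{-1}$ is central. Put
$$\Sigma=\Sigma(\sigma)t_0=\{g\in\mathbf G:F(g)=zg,\ \operatorname{ad}(g)\tau\text{ has order prime to }p\}.$$
The space $C=\bigoplus_{\ell(\lambda)\le p-2}C_\lambda$ is stable under translation. So it suffices to show that the space $N$ of functions in $C$ vanishing on $\Sigma$ is zero.

*Step 1: passage to the algebraic group.* Let $\mathbf G$ act on $C$ by $\tau$-twisted conjugation, so that $C_\lambda\cong L(\lambda)^*\otimes L(\lambda)^\tau$. The subspace $N$ is $G$-stable. Suppose that $N\ne0$, and choose a simple $G$-submodule $N_0$. It is isomorphic to a $p$-restricted simple module, so Lemma 4.1(1) shows that $N_0$ is $\mathbf G$-stable.

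Choose $\lambda$ of greatest height such that $N_0$ projects nontrivially to $C_\lambda$. By Lemma 3.1, there is a $T$-eigenvector $f\in N_0$ with
$$f(t)=\sum_\mu a_\mu\,\mu(t)\quad(t\in T),\qquad a_\lambda\neq0 .$$
Since $f$ is an eigenvector and $h(\lambda)$ is maximal,
$$a_\mu\ne0\ \Longrightarrow\ \mu-\lambda\in X^\tau\ \text{ and }\ h(y\mu)\le h(\lambda)\text{ for all }y\in\mathcal W. \tag{4.2}$$
The function $f$ vanishes on every twisted $\mathbf G$-conjugate of an element of $\Sigma$. The weight $\kappa=(p-1)\rho-\lambda$ is strictly dominant.

*Step 2: one relation for each torus.* Let $w\in\mathcal W^\tau$. It has a representative $\dot w$ in the connected group $\mathbf G^\tau$. By Lang's theorem, $\dot w=x^{-1}F(x)$ for some $x\in\mathbf G^\tau$. Put
$$T_w=\{t\in T:\dot wF(t)\dot w^{-1}t^{-1}=z\}.$$
For $t\in T_w$ we have $xt\tau(x)^{-1}=xtx^{-1}\in\Sigma$. So $f$ vanishes on $T_w$.

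The set $T_w$ is a fibre of a separable isogeny of $T$, and its size is prime to $p$. The characters trivial on the kernel are the $F\nu-w\nu$ with $\nu\in X$. Such a character has the constant value $\nu(z)$ on $T_w$, and every other character sums to zero on $T_w$. Summing $\kappa(t)f(t)$ over $T_w$ therefore gives
$$\sum_{\nu}\nu(z)\,a_{F\nu-w\nu-\kappa}=0. \tag{4.3}$$
The map $F-w$ is injective on $X$ and commutes with $\tau$. By (4.2), only $\nu\in X^\tau$ contribute.

*Step 3: the alternating sum.* The group $\mathcal W^\tau$ is a reflection group on $X^\tau\otimes\mathbb R$, with the dominant cone as a fundamental chamber. Multiply (4.3) by the sign of $w$ in this reflection group, and sum over $w$. A non-regular $\nu\in X^\tau$ is fixed by a reflection of $\mathcal W^\tau$, so its terms cancel.

Let $\nu$ be regular, with dominant conjugate $\nu^+$. Then $\nu^+-\rho$ is dominant. Choose $y\in\mathcal W$ with $yF\nu=F\nu^+$. For $\mu=F\nu-w\nu-\kappa$ we have
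$$h(y\mu)=p\,h(\nu^+)-h(yw\nu)-h(y\kappa)\ \ge\ (p-1)h(\nu^+)-h(\kappa)\ \ge\ h(\lambda).$$
If $a_\mu\neq0$, then (4.2) forces equality throughout. Since $\kappa$ is strictly dominant, this gives $y=1$, then $\nu=\rho$, and then $w=1$.

The alternating sum therefore reduces to $\rho(z)a_\lambda=0$, a contradiction. ∎

The next lemma is a special case of a theorem of Suprunenko [Su]. We include a proof. The *degree* of a unipotent element is the size of its largest Jordan block.

**Lemma 4.3.** *Let $\lambda$ be $p$-restricted. If an element $u\in G$ of order $p$ has degree at most $m\le p-1$ on $L(\lambda)$, then $\ell(\lambda)\le m-1$.*

*Proof.* The components of $u$ in the simple factors of $\mathbf G$ are all nontrivial. If they have degrees $s_j$ on the corresponding tensor factors of $L(\lambda)$, then $u$ has degree $\min(p,1+\sum(s_j-1))$. So it suffices to prove the following for simple $\mathbf G$: a unipotent element $u\neq1$ has degree $s>b$, where $b=\min(p-1,\ell(\lambda))$.

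The set of $u'\in U$ with $(u'-1)^s=0$ on $L(\lambda)$ is closed and stable under conjugation by $B$. It contains a conjugate of $u$, which $T$ contracts to $1$. So its tangent cone at $1$ is a nonzero $B$-stable cone in $\operatorname{Lie}U$, and the elements $e$ of this cone satisfy $e^s=0$ on $L(\lambda)$. By Borel's fixed point theorem the cone contains a $B$-stable line. As $p\ge5$, this line is the highest root space. Thus $e_\beta^s=0$ for the root vector $e_\beta$ of every long root $\beta$.

It now suffices to find a long root $\beta$ and a vector $v'\ne0$ of $\beta^\vee$-weight $b$ with $e_\beta v'=0$. Indeed, then $e_\beta^be_{-\beta}^bv'=(b!)^2v'\neq0$, so $s>b$.

Let $v$ be a highest weight vector. If $\ell(\lambda)\le p-1$, take the highest root and $v'=v$. Otherwise take a positive long root $\beta$ of least height with
$$i:=\langle\lambda,\beta^\vee\rangle-(p-1)\ge0.$$
If $\beta$ is simple, then $i=0$ and we take $v'=v$. If not, choose a simple root $\alpha$ with $\langle\alpha,\beta^\vee\rangle=1$. Then $(s_\alpha\beta)^\vee=\beta^\vee-\alpha^\vee$, so minimality gives $i<\langle\lambda,\alpha^\vee\rangle$. The vector $v'=e_{-\alpha}^iv$ is nonzero and has $\beta^\vee$-weight $p-1$. It is killed by $e_\beta$, because $\lambda-i\alpha+\beta\not\le\lambda$. ∎

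## 5. The other components

The next lemma uses the standard supermodularity argument for shrunk subspaces of a space of matrices.

**Lemma 5.1.** *Let $W$ be a simple module for a finite group $G$, and let $\sigma\in\operatorname{Aut}G$. Let $0\neq N\subset\operatorname{End}W$ be a subspace stable under all maps $A\mapsto\sigma(y)Ay^{-1}$. Then $\dim NY\ge\dim Y$ for every subspace $Y\subset W$.*

*Proof.* The function $\delta(Y)=\dim Y-\dim NY$ is $G$-invariant and satisfies
$$\delta(Y+Y')+\delta(Y\cap Y')\ge\delta(Y)+\delta(Y').$$
So there is a unique largest subspace on which $\delta$ is maximal. It is $G$-stable, hence equal to $0$ or $W$. Finally, $NW$ is a nonzero submodule, so $\delta(W)=\delta(0)=0$. ∎

**Corollary 5.2.** *If a $p'$-subgroup $R\subset\Gamma$ has a simple submodule $Y\subset V$ with $\dim Y>\frac12\dim V$, then $\Gamma$ is weakly adequate.*

*Proof.* Write $V=Y\oplus Y'$ as an $R$-module. Let $N$ be the annihilator of the semisimple elements under the trace form. The span of $R$ contains $\operatorname{End}Y\oplus0$, so $NY\subset Y'$. Lemma 5.1 gives $N=0$. ∎

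Now let $p\ge11$. Suppose that $K$ is quasisimple, has order divisible by $p$, is not of Lie type in characteristic $p$, and has a faithful simple module $W$ of dimension at most $m_p$. By the theorem of Blau and Zhang, in the form given in [GHT1, Theorem 2.1], the first three columns of the following table list all possibilities.

| $K$ | $p$ | $\dim W$ | $R$ |
|---|---|---|---|
| $A_p,\ M_{11},\ M_{23}$ | $p,\ 11,\ 23$ | $p-2$ | point stabiliser |
| $J_1$ | $11$ | $7$ | $2^3{:}7{:}3$ |
| $\mathrm{SL}_n(q)$ | $(q^n-1)/(q-1)$ | $p-2$ | stabiliser of a line |
| $\mathrm{SU}_n(q)$ | $(q^n+1)/(q+1)$ | $p-1$ | stabiliser of an isotropic line |
| $\mathrm{Sp}_{2n}(q)$, $n\ge1$ | $(q^n+1)/2$ | $p-1$ | Siegel parabolic |

The modules are identified by the sources cited in the proof of that theorem. In rows 1 and 3, $W$ is the heart of the permutation module of degree $p$. In rows 4 and 5 it is a Weil module. For a given simple group and prime there is exactly one such module, except in row 5, where there are two.

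**Proposition 5.3.** *Let $G$ be the universal cover of a group in the table. The simple $kG$-modules of dimension at most $m_p$ form a good set.*

*Proof.* Let $R$ also denote the preimage in $G$ of the listed subgroup. It is a self-normalising $p'$-group. We first check that each nontrivial $W$ has a simple $R$-submodule $Y$ with $\dim Y>\frac12\dim W$ that occurs in no other module of the set.

1. In row 1, $R$ is 2-transitive on the other $p-1$ points, so $W|_R$ is simple.
2. In row 2, $R$ is transitive on the seven nontrivial characters of $2^3$, so $W|_R$ is simple.
3. In row 3, $R$ is transitive on the nontrivial characters of its unipotent radical. This gives $Y$ with $\dim Y\ge q^{n-1}-1>(p-2)/2$.
4. In row 4, the centre of the unipotent radical has $q-1$ nontrivial characters, which $R$ permutes transitively. Each lies under a unique irreducible representation of the radical, of degree $q^{n-2}$. This gives $\dim Y\ge(q-1)q^{n-2}>(p-1)/2$.
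5. In row 5, the unipotent radical acts on each Weil module through one $R$-orbit of $(q^n-1)/2$ distinct characters. The two orbits correspond to the two classes of quadratic forms of rank one. So the two restrictions are simple and non-isomorphic.

Let $\sigma$ have order prime to $p$ in $\operatorname{Out}G$. Suppose first that $\sigma$ fixes the conjugacy class of $R$. We may assume $\sigma(R)=R$. Since $N_G(R)=R$, the automorphism $\sigma$ then has order prime to $p$, and so $R\subset\Sigma(\sigma)$.

Let $N$ be the annihilator of $\Sigma(\sigma)$ in the product of the endomorphism algebras, and let $N_W$ be its projection to $\operatorname{End}W$. For nontrivial $W$, the space $N_W$ maps $Y$ into its $R$-complement, as in Corollary 5.2. So $N_W=0$ by Lemma 5.1. The component at the trivial module then vanishes too, because $\Sigma(\sigma)\ne\emptyset$.

It remains to treat $G=\mathrm{SL}_n(q)$ with $n\ge3$, when $\sigma$ interchanges lines and hyperplanes. Write $q=r^f$ with $r$ prime. Since $p$ is prime, $n$ is an odd prime. Also $f$ is odd, since $q=q_0^2$ would give the factorisation
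$$p=\frac{q_0^n-1}{q_0-1}\cdot\frac{q_0^n+1}{q_0+1}.$$
Hence $r$ has odd order modulo $p$.

If some $\operatorname{ad}(x)\sigma$ had order divisible by $p$, it would fix an element of $G$ of order $p$. The eigenvalues $\zeta^{q^i}$ of this element would then be permuted by a map $\zeta\mapsto\zeta^{-r^j}$. That would make $-1$ a power of $r$ modulo $p$, which is impossible. Thus $\Sigma(\sigma)=G$, which spans. ∎

## 6. Proof of Theorem A

Let $p\ge11$. Call a unipotent element $g\ne1$ *short* if its degree is at most $m_p$. A short element has order $p$. We use the following published results, stated in the cases we need. All modules are over $k$.

**(HH)** [HH, Theorem B]. A short element that normalises a finite $p'$-subgroup of $\mathrm{GL}(V)$ centralises it.

**(Z)** [Za, Theorem 1.1]. Let $K$ be quasisimple with cyclic Sylow $p$-subgroups, and let $W$ be a nontrivial simple module. If an element of order $p$ is short on $W$, then its degree equals $\dim W$. (Zalesskii lists all cases in which the degree is less than the order of the element. This is the consequence for $p\ge11$ and degree at most $m_p$.)

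**(TZ1)** [TZ1, Theorem 1.2]. Let $p\nmid q$. Let $H$ be a quasisimple symplectic or spin group over $\mathbb F_q$, or an insoluble group with $\mathrm{SL}^\epsilon_n(q)\le H\le \mathrm{GL}^\epsilon_n(q)$, where $\epsilon=-$ denotes the unitary case. Suppose that $H/Z(H)$ has non-cyclic Sylow $p$-subgroups. On a simple module of dimension greater than $1$, the minimal polynomial of an element of order $p$ modulo $Z(H)$ has degree $p$, or degree $p-1$ with $p$ a Fermat prime.

**(TZ2)** [TZ2, Theorem 1.1]. For the simple groups of types ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$ and ${}^3D_4$ in characteristic different from $p$, an element of order $p$ has degree $p$ on every nontrivial simple module.

**Proposition 6.1.** *Let $K\subset\mathrm{GL}(V)$ be a finite quasisimple group with centre of order prime to $p$. Let $g$ be a short element of degree $s$ that normalises $K$ but does not centralise it. Then:*

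1. *The element $g$ acts on $K$ as conjugation by an element $g_K\in K$ of order $p$, and $g_K$ has degree at most $s$ on each composition factor of $V|_K$.*
2. *If $K$ is not of Lie type in characteristic $p$, then all these composition factors have dimension at most $s$.*

*Proof.* (1) Suppose that $g$ induces an outer automorphism. Then $K$ is of Lie type, in some characteristic $r$.

If $g$ is not inner-diagonal, it is conjugate to a field automorphism [GLS, Proposition 4.9.1]. It then normalises without centralising a Sylow $r$-subgroup if $r\neq p$, or a Cartan subgroup if $r=p$. This contradicts (HH).

Otherwise $K/Z(K)=\mathrm{PSL}_n^\epsilon(q)$ with $p\mid\gcd(n,q-\epsilon)$, and $g$ is induced by some $\hat g\in\mathrm{GL}^\epsilon_n(q)$. Take a $K\langle g\rangle$-composition factor on which $K$ acts nontrivially. Its restriction to $K$ is simple, since otherwise it would be induced from $K$ and so free over $\langle g\rangle$. That restriction extends to $\mathrm{SL}_n^\epsilon(q)\langle\hat g\rangle$, with $\hat g$ acting as a scalar multiple of $g$. This contradicts (TZ1).

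So $g=g_Kg'$, where $g_K\in K$ has order $p$ and $g'$ is a $p$-element centralising $K$. The element $g'$ acts trivially on each composition factor for $K\times\langle g'\rangle$. This proves (1).

(2) By (1), we may assume that $g\in K$ and that $V$ is simple and nontrivial. If the Sylow $p$-subgroups are cyclic, (Z) gives the result, and $K$ appears in the table of §5. We now assume that they are not cyclic and derive a contradiction.

*Alternating groups.* If $g$ has at least two $p$-cycles, it acts nontrivially on the preimage of a subgroup $2^{p-1}$ of the base of $C_2\wr C_p$. This contradicts (HH). If $g$ is a single $p$-cycle, it lies in a cover of $A_{p+1}$. That group has cyclic Sylow $p$-subgroups and is not in the table.

*Sporadic groups.* The cases are $J_4$ with $p=11$, and the Monster with $p=11$ or $13$. In each case $g$ centralises an involution [At]. So $g$ lies in one of
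$$2^{1+12}.3M_{22}.2,\qquad 2^{11}{:}M_{22}{:}2,\qquad 2^{1+24}.Co_1,\qquad 2.B .$$
In the first three groups $g$ acts nontrivially on $O_2$, contrary to (HH). The last has cyclic Sylow $p$-subgroups and is not in the table.

*Groups of Lie type.* The groups with exceptional Schur multiplier have cyclic Sylow $p$-subgroups for $p\ge11$. So $K$ is a quotient of the simply connected group. By (TZ1) and (TZ2), its type is $F_4$, $E_6^\epsilon$, $E_7$ or $E_8$.

By (HH), $g$ lies in no proper parabolic subgroup, since it would act nontrivially on the unipotent radical. By the Borel–Tits theorem, $g$ therefore centralises no nontrivial unipotent element of $K$.

Let $e$ be the order of $q$ modulo $p$. Since $p\ge11$, $\Phi_e(q)$ is the only cyclotomic factor of $|K|$ divisible by $p$, and it occurs at least twice. Also $e\ne1$, since otherwise $g$ would lie in a Borel subgroup. So either $e\in\{2,3,4,6\}$, or $K=E_8(q)$ and $e\in\{5,8,10,12\}$.

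Comparing orders shows that the following subgroups of maximal rank [LSS, Table 5.1] contain a Sylow $p$-subgroup.

| type | $e=2,4$ | $e=3,6$ |
|---|---|---|
| $F_4$ | $D_4(q)$ | ${}^3D_4(q)$ |
| $E_6^\epsilon$ | $D_4(q)\cdot(q-\epsilon)^2$ | ${}^3D_4(q)\cdot(q^2+\epsilon q+1)$ |
| $E_7$ | $D_4(q)\cdot A_1(q)^3$ | ${}^3D_4(q)\cdot A_1(q^3)$ |
| $E_8$ | $D_4(q)^2$ | ${}^3D_4(q)^2$ |

In $E_8(q)$ the same holds for $D_4(q^2)$ when $e=8$, and for ${}^3D_4(q^2)$ when $e=12$. In all these cases $g$ normalises a quasisimple subgroup of type $D_4$ or ${}^3D_4$ with non-cyclic Sylow $p$-subgroups, and does not centralise it. This contradicts (1) together with (TZ1) or (TZ2).

Finally, let $K=E_8(q)$ and $e=5$ or $10$. Then $g$ lies in a central product $K_1K_2$ of two groups of type $\mathrm{SL}_5^\epsilon(q)$, and it centralises neither factor. The $K_i$ have cyclic Sylow $p$-subgroups. By (Z) and the table of §5, their elements of order $p$ have degree at least $p-2$ on nontrivial simple modules. So no $K_1K_2$-composition factor of $V$ is nontrivial for both factors, since $g$ would have degree $p$ on it.

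Let $u\in K_1$ be a root element. Its order is prime to $p$, so all $K_2$-composition factors of $(u-1)V$ are trivial. As $K_2$ is perfect, it acts trivially on $(u-1)V$. This space is stable under $C_K(u)=Q.E_7(q)$, where $Q=q^{1+56}$ and $u\in Z(Q)=[Q,Q]$.

The group $K_2$ acts nontrivially on the irreducible $E_7(q)$-module $Q/Z(Q)$. So its normal closure in $C_K(u)$ contains $Q$. Hence $u$ acts trivially on $(u-1)V$, which is impossible for a nontrivial element of order prime to $p$. ∎

**Proof of Theorem A.** In both parts $m\le m_p$, so $\Gamma^+$ is generated by short elements of degree at most $m$.

Since $O_p(\Gamma^+)=1$, (HH) shows that the Fitting subgroup of $\Gamma^+$ is central. Each short element normalises each component of $\Gamma^+$. Otherwise it would permute $p$ components cyclically, and would act nontrivially on a product of Sylow 2-subgroups of them. By Proposition 6.1, $\Gamma^+$ induces only inner automorphisms on each component.

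The generalised Fitting subgroup contains its centraliser. So $\Gamma^+$ is the product of its components and its centre, which is a $p'$-group. As $\Gamma^+$ is generated by $p$-elements, it is the central product of its components. In particular $H^1(\Gamma,k)=0$.

On each component $K$, some generator of degree at most $m$ acts nontrivially. By Proposition 6.1 and Lemma 4.3, one of the following holds:

- $K$ is of Lie type in characteristic $p$, and all constituents of $V|_K$ have level at most $m-1$;
- $K$ is not of this type, and all constituents of $V|_K$ have dimension at most $m$.

These sets of constituents are good by Propositions 4.2 and 5.3. Lemma 2.1 now proves part 1.

For part 2, we have $m\le(p-3)/2$. Every dimension in the table of §5 exceeds this, so all components are of Lie type in characteristic $p$. Let $G=\prod G_i$ be the universal cover of $\Gamma^+$, and let $\mathbf G=\prod\mathbf G_i$ be the corresponding group over $\mathbb F_p$. The kernel of $G\to\Gamma^+$ has order prime to $p$.

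Let $W=\bigotimes W_i$ and $W'=\bigotimes W_i'$ be constituents of $V|_G$, viewed as $p$-restricted $\mathbf G$-modules. We have $\operatorname{Hom}_{\mathbf G_i}(W_i,W_i')=\operatorname{Hom}_{G_i}(W_i,W_i')$ and $\ell(W_i^*\otimes W_i')\le2(m-1)\le p-5$. By Lemma 4.1(2) and the Künneth formula, the restriction map
$$\operatorname{Ext}^1_{\mathbf G}(W,W')\to\operatorname{Ext}^1_G(W,W')$$
is surjective.

The modules $W$ and $W'$ are conjugate under $\Gamma$. So their highest weights differ by a diagram symmetry and have the same height. Neither is strictly greater than the other, and so $\operatorname{Ext}^1_{\mathbf G}(W,W')=0$. Since $p\nmid[\Gamma:\Gamma^+]$, we obtain $H^1(\Gamma,\operatorname{End}V)=0$.

Finally, $G$ is perfect with trivial Schur multiplier, so $H^2(\Gamma,k)=0$. The long exact sequence gives $H^1(\Gamma,\operatorname{End}(V)/k)=0$. ∎

## 7. Proof of Theorem C

Put $n=\dim V$. In the exceptional case all semisimple elements lie in an abelian subgroup, so they do not span.

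For the converse, the results of [GHT1] and [GHT2] quoted in §1 cover the case $n\le p$. They also cover the case where $\Gamma^+$ is reducible, since then $d\le n/2<p$. So we may assume that $p<n<2p$ and $\Gamma=\Gamma^+$. Then every nontrivial transitive action of $\Gamma$ has degree at least $p$.

### Reduction to quasisimple groups

Suppose that a normal subgroup $K$ has more than one isotypic component. There are then at least $p$ components, so they are lines, and $K$ is a $p'$-group spanning the diagonal matrices.

The action on the $n$ lines is primitive, since $n/2<p$, and it contains a $p$-cycle. By Jordan's theorem it is 2-transitive. So any two lines are interchanged by some 2-element $\gamma$. The cosets $K\gamma$ consist of semisimple elements, and together with $K$ they span all matrix units.

We may therefore assume that all normal subgroups act homogeneously.

Suppose that $K=O_{p'}(\Gamma)$ is not scalar. Then $\Gamma$ preserves a decomposition $V=V_1\otimes V_2$, where $K$ spans $\operatorname{End}V_1\otimes1$ and $\dim V_2<p$. If $\gamma=\gamma_1\otimes\gamma_2$ is semisimple, then $K\gamma$ consists of semisimple elements and spans $\operatorname{End}V_1\otimes\gamma_2$. These $\gamma_2$ span $\operatorname{End}V_2$, by [GHT1, Theorem 1.2] applied to the preimage in $\mathrm{SL}(V_2)$ of the projective image of $\Gamma$. So $\Gamma$ is weakly adequate.

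Otherwise $\Gamma$ has a component $K$, of order divisible by $p$. If $K$ has $c$ conjugates, then homogeneity of their product gives $2^c\le n$. So $c<p$, and hence $c=1$. Write $V=V_1\otimes V_2$ with $K$ irreducible on $V_1$.

Suppose that $\dim V_2>1$. Then both factors have dimension less than $p$. Apply [GHT1, Theorem 2.1] to the group generated by the unipotent lifts to $\mathrm{GL}(V_1)$ of the $p$-elements of $\Gamma$. That theorem says that this group either has a soluble irreducible normal subgroup or is, modulo its centre, a product of simple groups. Since it has an irreducible component, its projective image is that of $K$. So $\Gamma=K\,C_\Gamma(K)$. Both factors are weakly adequate by [GHT1, Theorem 1.2], and hence so is their tensor product.

We may thus assume that $\Gamma=K$ is quasisimple.

### Lie type in characteristic $p$

The simple modules of $\mathrm{SL}_2(q)$ are weakly adequate for $q>3$ [GHT2, §9]. For the other types, write $V=L(\lambda)$ with $\lambda$ $p$-restricted, as in §4.

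Suppose that $\langle\lambda,\alpha^\vee\rangle\ge p-2$ for some simple root $\alpha$. For $1\le j\le(p-3)/2$, the weight $\lambda-j\alpha$ of $V$ is dominant. It has nonzero coordinates at $\alpha$ and at a neighbouring node, so its Weyl orbit has at least six elements. Then $n\ge3(p-3)>2p$, a contradiction. So Theorem B applies.

### The remaining groups

The other quasisimple groups of degree between $p$ and $2p$ are listed in [GHT2, Theorem 2.2]. For $p>29$ and $p<n<2p$, the list reduces to the five cases below. Let $N$ be the annihilator of the semisimple elements under the trace form.

**(a) An alternating group on the heart of its permutation module.** Work with permutation matrices, and put $t_{ij}=(ij)-1$. For a 3-cycle $c=(ijl)$ we have
$$c+c^{-1}-2=t_{ij}+t_{jl}+t_{li}.$$
On five points, the incidence matrix of pairs and triples is invertible when $p>3$. So these sums span all the $t_{ij}$, and hence all symmetric matrices with zero row sums. The matrices $c-c^{-1}$ span the skew matrices with zero row sums. Thus every permutation matrix lies in the span of $1$ and the 3-cycles.

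**(b) Weil modules of $\mathrm{Sp}_{2a}(3)$ with $n=(3^a\pm1)/2$, and of $\mathrm{SU}_a(2)$ with $n=(2^a-1)/3$.** The extraspecial subgroups $3^{1+2(a-1)}$ and $2^{1+2(a-2)}$ have simple submodules of dimensions $3^{a-1}$ and $2^{a-2}$ respectively. These exceed $n/2$, so Corollary 5.2 applies.

**(c) $\mathrm{PSL}_2(q)$ with $p=(q+1)/4$ and $n=(q-1)/2$.** A Borel subgroup is an irreducible $p'$-group.

**(d) $\mathrm{SL}_2(q)$ with $(p,n)=(q-1,q)$ or $((q-1)/2,(q+1)/2)$.** We use multiplicity-free subgroups, as in [GHT2, §6]. Let $R$ be a unipotent subgroup of order $q$ or a torus of order $q+1$. By the character table, $R$ acts on $V$ without multiplicities. So $R$ spans its own centraliser in $\operatorname{End}V$, which is a full diagonal algebra. Hence $N^R=0$.

On the other hand, a simple $k\mathrm{PSL}_2(q)$-module without fixed vectors for the unipotent subgroup is the reduction of a cuspidal character. The character table shows that it has a nonzero vector fixed by the torus. So $N$ has no simple submodule, and $N=0$.

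**(e) $\mathrm{PSL}_2(q)$ with $p=(q+1)/2$ and $n=q-1$.** A Borel subgroup is a $p'$-group, and it splits $V$ into two non-isomorphic simple modules $Y$ and $Y'$. As in Corollary 5.2, $NY\subset Y'$ and $NY'\subset Y$.

Let $\mathcal A$ be the algebra generated by $1$ and all products of two elements of $N$. It preserves $Y$ and is normalised by $\Gamma$. Since $V$ is irreducible, $\mathcal A$ is semisimple. It is simple because $\Gamma$ has no nontrivial permutation action of degree less than $q$. So $\mathcal A=\operatorname{End}V_1\otimes 1$ for a $\Gamma$-invariant decomposition $V=V_1\otimes V_2$.

Nontrivial irreducible projective representations of $\Gamma$ have dimension at least $(q-1)/2>\sqrt n$. So one factor is a line, and $\mathcal A=k$ because $\mathcal A\neq\operatorname{End}V$.

If $N\neq0$, then $NV=V$, so some product of two elements of $N$ is a nonzero scalar. Thus $N$ contains an invertible element $A$, and $N=kA^{-1}$. As $\Gamma$ is perfect, it centralises this line. So $N$ consists of scalars, which contradicts $NY\subset Y'$. ∎

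## 8. An example at $m=p$

**Proposition 8.1.** *Let $p\ge5$ and $r=(p-1)/2$. Let $\Gamma=\mathrm{PSL}_2(p)\wr S_r$, and let $V$ be induced from the module $L(2)\boxtimes L(4)\boxtimes\dots\boxtimes L(2r)$ of the base group. Then $V$ is irreducible, $m(\Gamma)=p$, and $\Gamma$ is not weakly adequate.*

*Proof.* The restriction of $V$ to the base group is a sum of pairwise non-isomorphic simple modules
$$V_\pi=L(2\pi(1))\boxtimes\dots\boxtimes L(2\pi(r)),\qquad\pi\in S_r,$$
which $S_r$ permutes regularly. So $V$ is irreducible. Every nontrivial $p$-element has order $p$ and acts nontrivially on the factor $L(p-1)$ of some $V_\pi$. Hence $m(\Gamma)=p$.

Fix $0\ne\xi\in\mathfrak{sl}_2$, and put $f_j(g)=\operatorname{tr}(\xi g\mid L(2j))$ for $1\le j\le r$. Let $g\in\mathrm{SL}_2(p)$ be semisimple, with eigenvalues $t^{\pm1}$. If $\xi$ has diagonal entries $c,-c$ in an eigenbasis of $g$, then
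$$f_j(g)=c\sum_{i=1}^j2i\,(t^{2i}-t^{-2i})=f_1(g)\,P_j(t^2+t^{-2}),$$
where the polynomial $P_j$ does not depend on $g$.

The quantity $t^2+t^{-2}=(\operatorname{tr}g)^2-2$ takes $r+1$ values, and $f_1(g)=0$ when it equals $\pm2$. So the restrictions of $f_1,\dots,f_r$ to the semisimple elements span a space of dimension at most $r-1$. It follows that $\det(f_j(g_i))=0$ for all semisimple $g_1,\dots,g_r$.

Let $A\ne0$ act on $V_\pi$ as $\operatorname{sgn}(\pi)\,\xi^{\otimes r}$. For $\gamma=(g_1,\dots,g_r)$ in the base group, $\operatorname{tr}(A\gamma)=\det(f_j(g_i))$. For $\gamma$ outside the base group, $\operatorname{tr}(A\gamma)=0$, because $\gamma$ fixes no summand. So $A$ annihilates every semisimple element of $\Gamma$. ∎

By Lemma 2.1, this also shows that the bound $p-2$ in Proposition 4.2 is best possible.

## References

[Al] N. Alon, *Combinatorial Nullstellensatz*, Combin. Probab. Comput. 8 (1999).

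[At] J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[BNP] C. Bendel, D. Nakano, C. Pillen, *On the vanishing ranges for the cohomology of finite groups of Lie type*, Int. Math. Res. Not. (2011).

[GHT1] R. Guralnick, F. Herzig, P. H. Tiep, *Adequate groups of low degree*, Algebra Number Theory 9 (2015); arXiv:1311.1786.

[GHT2] R. Guralnick, F. Herzig, P. H. Tiep, *Adequate subgroups and indecomposable modules*, J. Eur. Math. Soc. 19 (2017); arXiv:1405.0043.

[GHTT] R. Guralnick, F. Herzig, R. Taylor, J. Thorne, *Adequate subgroups*, appendix to J. Thorne, J. Inst. Math. Jussieu 11 (2012); arXiv:1107.5993.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[Gu1] R. Guralnick, *Adequate subgroups II*, Bull. Math. Sci. 2 (2012); arXiv:1112.4561.

[Gu2] R. Guralnick, *Adequacy of representations of finite groups of Lie type*, arXiv:1208.4128.

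[HH] P. Hall, G. Higman, *On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem*, Proc. London Math. Soc. 6 (1956).

[Ja1] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[Ja2] J. C. Jantzen, *Zur Reduktion modulo $p$ der Charaktere von Deligne und Lusztig*, J. Algebra 70 (1981).

[LSS] M. Liebeck, J. Saxl, G. Seitz, *Subgroups of maximal rank in finite exceptional groups of Lie type*, Proc. London Math. Soc. 65 (1992).

[St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[Su] I. D. Suprunenko, *Minimal polynomials of elements of order $p$ in irreducible representations of Chevalley groups over fields of characteristic $p$*, Trudy Inst. Mat. SO RAN 30 (1996).

[TZ1] P. H. Tiep, A. E. Zalesskii, *Hall–Higman type theorems for semisimple elements of finite classical groups*, Proc. London Math. Soc. 97 (2008); arXiv:0810.0855.

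[TZ2] P. H. Tiep, A. E. Zalesski, *Hall–Higman type theorems for exceptional groups of Lie type, I*, J. Algebra 607 (2022); arXiv:2106.03224.

[Za] A. E. Zalesskii, *Minimal polynomials and eigenvalues of $p$-elements in representations of quasi-simple groups with a cyclic Sylow $p$-subgroup*, J. London Math. Soc. 59 (1999).
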